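\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ExampleI}{Example}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\vv{\mathbf v}
\newcommand\ord{\operatorname{ord}}
\newcommand\spn{\operatorname{span}}
\newcommand\inte{\operatorname{int}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Polyanalytic Polynomials]{Polyanalytic Polynomials on Semialgebraic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact subset of the plane and let $P_n(X)$ be the uniform closure on $X$ of the polynomials in $z$ and $\bar z$ of degree less than $n$ in $\bar z.$ The space $A_n(X)$ consists of the continuous functions on $X$ that satisfy $\bar\partial^nf=0$ in the interior. We show that (1) for every $n$ there is a compact set $X$ with $P_n(X)\ne A_n(X)$ and $P_{n+1}(X)=A_{n+1}(X),$ and (2) for every semialgebraic $X$ and every $n,$ $P_n(X)=A_n(X)$ iff an explicit finite system of relations between subspaces, over a field of algebraic functions, has only the zero solution. The largest solution gives the bounded point evaluations of $P_n(X)$ and the Fredholm index of multiplication by $z-\lambda.$ Moreover, the least order for which approximation holds on a semialgebraic set is either infinite or at most the degree of a curve containing its boundary. The first result closes the gap between the orders $n$ and $2n$ left by J. Carmona and K. Fedorovskiy in 2008. The second solves the polyanalytic Mergelyan problem for semialgebraic sets, with no Carath\'eodory hypothesis.
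\end{abstract}
\maketitle

\section{\textbf{Introduction}}

\subsection{Background}
Fix an integer $n\ge1$ and set
\[
\vv(w)=(1,w,\dots,w^{n-1}).
\]
For vectors $a$ and $b$ with $n$ coordinates, we write $a\cdot b=\sum a_kb_k.$ A function $f$ on an open subset of $\C$ is called {\em polyanalytic of order $n$} if $\bar\partial^nf=0.$ This happens exactly when
\[
f(z)=\vv(\bar z)\cdot r(z)=r_0(z)+\bar zr_1(z)+\dots+\bar z^{n-1}r_{n-1}(z)
\]
with analytic functions $r_k,$ which are then determined by $f.$

For a nonempty compact set $X\subset\C,$ let $A_n(X)$ be the space of $f\in C(X)$ that are polyanalytic of order $n$ on $\inte(X),$ with the supremum norm $\|f\|_X.$ Let $P_n(X)$ and $R_n(X)$ be the closures of the set of functions $\vv(\bar z)\cdot r(z),$ where the $r_k$ are polynomials and rational functions with poles off $X,$ respectively. Then
\[
P_n(X)\subset R_n(X)\subset A_n(X).
\]
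We define $\ord(X)$ to be the least $n$ such that $P_n(X)=A_n(X),$ and set $\ord(X)=\infty$ if there is no such $n.$ The equality then holds for every $n\ge\ord(X)$ (see Proposition \ref{EProp}).

\begin{ExampleI}
If $X$ is the unit circle, then $z^{n-1}dz$ annihilates $P_n(X).$ Hence $\ord(X)=\infty.$
\end{ExampleI}

Three questions arise.
\newline
(Q1) For which $X$ and $n$ is $P_n(X)=A_n(X)$?
\newline
(Q2) Given $n,$ can this equality hold for $n+1$ and fail for $n$? In other words, which values does $\ord(X)$ take?
\newline
(Q3) For $\lambda\notin X,$ which linear combinations of $r_0(\lambda),\dots,r_{n-1}(\lambda)$ are bounded functionals on $P_n(X)$?

We answer (Q2) completely. We answer (Q1) and (Q3) for all compact {\em semialgebraic} sets, that is, compact sets described by finitely many polynomial equations and inequalities in $\Re z$ and $\Im z.$

\subsection{Known Results}
By Mergelyan's theorem, $P_1(X)=A_1(X)$ if and only if $\C\setminus X$ is connected (see \cite{gamelin}). J. Carmona \cite{c85} proved that this condition is sufficient for every $n.$ The rational problem was settled by M. Mazalov. His theorem \cite{m08} on elliptic operators with locally bounded fundamental solutions, combined with Runge's theorem, gives the following.

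\begin{theorem}\label{Mazalov} (Mazalov 2008)
If $n\ge2,$ then $R_n(X)=A_n(X)$ for every compact set $X\subset\C.$
\end{theorem}

For $n\ge2,$ the answer to (Q1) is not topological. A bounded simply connected domain, with Riemann map $\varphi$ defined on the unit disk $\D,$ is called a {\em Nevanlinna domain} if $\bar\varphi$ agrees almost everywhere on $\partial\D$ with a quotient of two functions in $H^\infty(\D).$ A disk is a Nevanlinna domain and a polygon is not. A compact set $X$ is called a {\em Carath\'eodory set} if $\partial X$ is the boundary of the unbounded component of $\C\setminus X.$ Extending a result of K. Fedorovskiy \cite{f96} for rectifiable Jordan curves, the paper \cite{cpf02} answered (Q1) for these sets.

\begin{theorem}\label{CPF} (Carmona, Paramonov, and Fedorovskiy 2002)
Let $X$ be a Carath\'eodory set and $n\ge2.$ Then $P_n(X)=A_n(X)$ if and only if no bounded component of $\C\setminus X$ is a Nevanlinna domain.
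\end{theorem}

In particular, $\ord(X)\in\{1,2,\infty\}$ for a Carath\'eodory set. The theorem does not apply as soon as two bounded components of $\C\setminus X$ lie on the two sides of an arc. For general sets, A. Boivin, P. Gauthier, and P. Paramonov \cite{bgp04} reduced (Q1) to the same question for the parts of $X$ in the closures of the interior components of its polynomial hull. Sufficient conditions for some non-Carath\'eodory sets are in \cite{cf05}. J. Carmona and K. Fedorovskiy \cite{cf08} discovered that the order matters for such sets: for each $n$ they constructed $X$ with
\begin{equation}\label{CFEq}
P_n(X)\ne C(X)=P_{2n}(X).
\end{equation}
Thus $\ord(X)$ takes some value in each interval $(n,2n].$ To our knowledge, \eqref{CFEq} is the best earlier result on (Q2), and no answer to (Q1) was known even for finite unions of segments. We refer to the survey \cite{mpf12} for the history and the open problems of the subject.

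\subsection{Main Results}
In Section 2, Theorem \ref{ExampleThm} shows that for every $n$ there is a union $X$ of $n+1$ circular arcs such that
\begin{equation}\label{GapEq}
P_n(X)\ne C(X)=P_{n+1}(X).
\end{equation}
So $\ord(X)$ takes every value in $\{1,2,\dots,\infty\},$ which answers (Q2).

For a finite complex Borel measure $\mu$ on $X,$ consider the vector-valued Cauchy transform
\[
F_\mu(\lambda)=\int\frac{\vv(\bar z)}{z-\lambda}\,d\mu(z).
\]
It is locally integrable on $\C$ and analytic off $X,$ and
\begin{equation}\label{DbarEq}
\bar\partial F_\mu=-\pi\,\vv(\bar z)\mu
\end{equation}
in the sense of distributions. The {\em envelope} of $P_n(X)$ at $\lambda\notin X$ is the subspace
\[
E_n(X,\lambda)=\{F_\mu(\lambda):~\mu\perp P_n(X)\}\subset\C^n.
\]
The name comes from the scalar theory, where the envelope is the set on which the Cauchy transform of some annihilating measure is nonzero (see \cite[Chapter VI]{conway} and \cite{y24}). Here we need the directions of these transforms as well.

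Let $X$ be semialgebraic. We cut the plane into finitely many cells. On an arc $e\subset X$ that separates two cells $\sigma$ and $\tau$ of the complement, $\bar z$ agrees with an algebraic function $S_e.$ We look for subspaces $W_\sigma,$ over a field of algebraic functions, such that
\begin{equation}\label{IntroEq}
W_\sigma+\spn\{\vv(S_e)\}=W_\tau+\spn\{\vv(S_e)\}
\end{equation}
along these arcs, $W_\sigma=W_\tau$ along the cuts that are not in $X,$ and $W_\sigma=0$ near infinity. The largest solution is found by finitely many sums and intersections of subspaces. Theorem \ref{MTheorem} proves that this solution is the envelope, which answers (Q3). Corollary \ref{MCor} answers (Q1): $P_n(X)=A_n(X)$ if and only if the largest solution is zero.

The relations \eqref{IntroEq} resemble the compatibility conditions across edges in the theory of splines (see \cite{b88}). However, they include no condition at the vertices. The main step, carried out in Section 4, is to show that the vertices never obstruct the existence of an annihilating measure.

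In Section 5, Theorem \ref{StableThm} describes geometrically the semialgebraic sets with $\ord(X)=\infty$ and gives a sharp bound for $\ord(X)$ for all others. Corollary \ref{GameCor} turns the criterion into a combinatorial rule when $n=2$ and $X$ is made of segments and circular arcs. We do not settle (Q1) for arbitrary compact sets. Example \ref{SmoothEx} shows that the criterion can already fail for a union of three $C^\infty$ arcs.

\section{\textbf{An Example of a Compact Set Satisfying \eqref{GapEq}}}

We first record the basic facts about the envelope. They hold for every compact set $X.$

\begin{proposition}\label{EProp}
The following statements hold.
\newline
(a) For $\lambda\notin X,$ a vector $a\in\C^n$ belongs to $E_n(X,\lambda)$ if and only if there is a constant $C$ such that
\[
|a\cdot p(\lambda)|\le C\|\vv(\bar z)\cdot p\|_X
\]
for all vectors $p$ of polynomials.
\newline
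(b) Multiplication by $z-\lambda$ on $P_n(X)$ is a Fredholm operator of index $-\dim E_n(X,\lambda).$ This dimension is constant on each component of $\C\setminus X$ and is zero on the unbounded component.
\newline
(c) $P_n(X)=A_n(X)$ if and only if $E_n(X,\lambda)=0$ for all $\lambda\notin X.$
\newline
(d) If $P_n(X)=A_n(X),$ then $P_{n+1}(X)=A_{n+1}(X).$
\end{proposition}

\begin{proof}
A bounded functional $\Lambda$ on $P_n(X)$ annihilates $(z-\lambda)P_n(X)$ if and only if it has the form $\vv(\bar z)\cdot p\mapsto a\cdot p(\lambda).$ In that case $a_k=\Lambda(\bar z^k).$ By the Hahn--Banach theorem, these functionals are exactly the ones represented by the measures $\mu/(z-\lambda)$ with $\mu\perp P_n(X),$ and then $a=F_\mu(\lambda).$ This proves (a).

Multiplication by $z-\lambda$ is bounded below, and we have just identified the annihilator of its range with $E_n(X,\lambda).$ The operator is invertible for large $|\lambda|.$ So (b) follows from the continuity of the index.

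(c): Necessity holds because $\bar z^k/(z-\lambda)\in A_n(X)$ for $k<n.$ Conversely, suppose that the envelope vanishes. Differentiating $F_\mu$ and using partial fractions, we see that every $\mu\perp P_n(X)$ annihilates $R_n(X).$ For $n\ge2,$ Theorem \ref{Mazalov} applies. For $n=1,$ (a) and the maximum principle show that $\C\setminus X$ is connected, and Mergelyan's theorem applies.

(d): If $\mu\perp P_{n+1}(X),$ then both $\mu$ and $\bar z\mu$ annihilate $P_n(X).$ Now use (c).
\end{proof}

For $j\ge1,$ set
\[
Q_j(z,w)=zw-1+ij(z-w),\qquad S_j(z)=\frac{1-ijz}{z-ij}.
\]
The equation $Q_j(z,\bar z)=0$ defines the circle with center $ij$ through $\pm1,$ and $\bar z=S_j(z)$ on this circle. Two of these circles meet only at $\pm1.$ Let $\gamma_j$ be the arc of the $j$th circle in the closed upper half-plane, oriented from $-1$ to $1.$

\begin{theorem}\label{ExampleThm}
Let $n\ge1$ and $X=\gamma_1\cup\dots\cup\gamma_{n+1}.$ Then $X$ satisfies \eqref{GapEq}.
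\end{theorem}

\begin{corollary}\label{ExampleCor}
The sets of the form $\{n:~P_n(X)=A_n(X)\}$ are exactly the empty set and the sets $\{m,m+1,\dots\}$ with $m\ge1.$
\end{corollary}

\begin{proof}
By Proposition \ref{EProp} (d), no other set occurs. A circle gives the empty set, a segment gives $m=1,$ and Theorem \ref{ExampleThm} gives every $m\ge2.$
\end{proof}

\begin{proof} (Theorem \ref{ExampleThm}):
Let $\mu\perp P_{n+1}(X)$ and $g_j=\prod_{l\ne j}Q_l(z,\bar z),$ where all indices run from $1$ to $n+1.$ The degree of $g_j$ in $\bar z$ is $n.$ So $g_j\mu$ is a measure on $\gamma_j$ that annihilates the analytic polynomials, and $g_j\mu=0$ by Mergelyan's theorem. The only zeros of $g_j$ on $\gamma_j$ are $\pm1.$ Hence $\mu$ is carried by $\{-1,1\},$ and therefore $\mu=0.$

The rational functions $S_j$ are distinct. A divided difference on $n+1$ nodes annihilates polynomials of degree less than $n,$ so
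\[
\sum_{j=1}^{n+1}\frac{S_j^k}{\prod_{l\ne j}(S_j-S_l)}=0,\qquad 0\le k<n.
\]
Set $h_j=\rho/\prod_{l\ne j}(S_j-S_l),$ where $\rho$ is a nonzero polynomial chosen so that $h_jS_j^k$ is a polynomial for all $j$ and all $0\le k<n.$ Let $\mu$ be the nonzero measure that equals $h_j\,dz$ on $\gamma_j.$ The integral of a polynomial along an arc depends only on the endpoints. Thus, for a polynomial $p$ and $0\le k<n,$
\[
\int\bar z^kp\,d\mu=\sum_j\int_{\gamma_j}h_jS_j^kp\,dz=\int_{-1}^1p\sum_jh_jS_j^k\,dz=0.
\]
Hence $P_n(X)\ne C(X).$
\end{proof}

\section{\textbf{The Envelope of a Semialgebraic Set}}

From now on $X$ is a nonempty compact semialgebraic set. We use the following standard facts from real algebraic geometry (see \cite{bcr}, in particular Theorem 9.2.1 and Corollary 2.6.7).

(i) A compact semialgebraic set is the image of a finite simplicial complex under a semialgebraic homeomorphism. Finitely many given semialgebraic subsets can be made unions of images of open simplices.

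(ii) A compact semialgebraic arc is rectifiable, and it is nonsingular and real analytic off a finite set. At an endpoint $b$ it has a one-sided tangent, and $|z-b|$ is strictly monotone along it near $b.$

(iii) (\L ojasiewicz's inequality) If $f$ and $g$ are continuous semialgebraic functions on a compact semialgebraic set and $g$ vanishes wherever $f$ does, then $|g|^m\le C|f|$ for some $m$ and $C.$

\subsection{Admissible families}
The set $\partial X$ is semialgebraic and has no interior. So there is a square-free polynomial $Q(z,w),$ of degree $d\ge1$ in $w,$ such that
\begin{equation}\label{QEq}
Q(z,\bar z)=0,\qquad z\in\partial X.
\end{equation}
Let $\mathcal Z$ be the finite set of zeros of the leading coefficient and of the discriminant of $Q$ with respect to $w.$ On a simply connected domain $U\subset\C\setminus\mathcal Z,$ the equation $Q(z,S(z))=0$ has $d$ analytic solutions $S,$ which are distinct at every point. We call them the {\em roots} on $U.$ Let $L(U)$ be the field of meromorphic functions on $U$ generated over $\C(z)$ by the roots. If $U'\subset U$ is another simply connected domain, restriction is an isomorphism of $L(U)$ onto $L(U').$

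Let $B$ be a closed disk centered at $0$ whose interior contains $X\cup\mathcal Z.$ Triangulate $B$ compatibly with $X$ and $\mathcal Z.$ The images of the open triangles, together with $\sigma_\infty=\C\setminus B,$ are called {\em faces}. The bounded faces are Jordan domains. By (ii), the complement $\Gamma$ of the union of the faces splits into finitely many points, the {\em vertices}, and nonsingular real analytic open arcs, the {\em edges}. We include all vertices of the triangulation, and hence $\mathcal Z,$ among the vertices. Every face or edge is either contained in $X$ or disjoint from $X,$ and every edge has two different faces on its two sides.

For an edge $e$ between bounded faces $\sigma$ and $\tau,$ set $U_e=\sigma\cup e\cup\tau.$ For an edge between $\sigma$ and $\sigma_\infty,$ set $U_e=\sigma\cup\{tz:~z\in e,~t\ge1\}.$ In both cases $U_e$ is a simply connected domain. When we work at $e,$ we identify the fields of the adjacent bounded faces with $L(U_e).$

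A face is {\em free} if it is disjoint from $X$ and {\em filled} otherwise. An edge is {\em active} if both adjacent faces are free. An active edge $e\subset X$ lies in $\partial X.$ By \eqref{QEq} and connectedness, there is exactly one root $S_e$ on $U_e$ with $\bar z=S_e(z)$ on $e.$ For an active edge $e,$ define a subspace of $L(U_e)^n$ by
\[
\ell_e=\begin{cases}\spn\{\vv(S_e)\},&e\subset X,\\ 0,&e\cap X=\emptyset.\end{cases}
\]

An {\em admissible family} $W$ of order $n$ assigns to each bounded free face $\sigma$ an $L(\sigma)$-linear subspace $W_\sigma\subset L(\sigma)^n,$ and to $\sigma_\infty$ the zero subspace, in such a way that
\begin{equation}\label{AdmEq}
W_\sigma+\ell_e=W_\tau+\ell_e
\end{equation}
for every active edge $e$ with sides $\sigma$ and $\tau.$

\begin{proposition}\label{AlgProp}
Start with $W_\sigma=L(\sigma)^n$ for all bounded free faces and $W_{\sigma_\infty}=0.$ As long as there is an active edge $e$ with sides $\sigma,\tau$ such that $W_\sigma\not\subset W_\tau+\ell_e,$ make the replacement
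\begin{equation}\label{StepEq}
W_\sigma\ \longleftarrow\ W_\sigma\cap(W_\tau+\ell_e).
\end{equation}
The procedure stops after at most $n$ replacements for each bounded free face. Its output is the largest admissible family.
\end{proposition}

\begin{proof}
Each replacement lowers a dimension. At the end, $W_\sigma\subset W_\tau+\ell_e$ and $W_\tau\subset W_\sigma+\ell_e$ for every active edge, which is \eqref{AdmEq}. Any admissible family is contained in the initial family, and \eqref{StepEq} preserves this inclusion.
\end{proof}

Our main theorem is the following.

\begin{theorem}\label{MTheorem}
Let $X$ be a compact semialgebraic set, let $W$ be the largest admissible family of order $n,$ and let $\sigma$ be a bounded free face. Then
\[
\dim_\C E_n(X,\lambda)=\dim_{L(\sigma)}W_\sigma\qquad\text{for all }\lambda\in\sigma.
\]
If a basis of $W_\sigma$ is fixed, its values at $\lambda$ form a basis of $E_n(X,\lambda)$ for all $\lambda$ outside a discrete subset of $\sigma.$
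\end{theorem}

\begin{corollary}\label{MCor}
Let $X$ be a compact semialgebraic set and $n\ge1.$ Then $P_n(X)=A_n(X)$ if and only if the only admissible family of order $n$ is zero.
\end{corollary}

\begin{proof}
Every bounded component of $\C\setminus X$ contains a bounded free face. Apply Theorem \ref{MTheorem} and Proposition \ref{EProp} (b), (c).
\end{proof}

In particular, the condition does not depend on $Q$ or on the triangulation.

\subsection{An upper bound for the envelope}
For a subspace $V\subset L(U)^n,$ let $V^\perp$ be the set of $a\in L(U)^n$ such that $a\cdot b=0$ for all $b\in V.$

\begin{lemma}\label{UpperLemma}
Let $W$ be the largest admissible family and let $\mu\perp P_n(X).$ Then $a\cdot F_\mu=0$ on $\sigma$ for every bounded free face $\sigma$ and every $a\in W_\sigma^\perp.$
\end{lemma}

\begin{proof}
We show that the assertion holds at each stage of the procedure in Proposition \ref{AlgProp}. At the start $W_\sigma^\perp=0.$ Consider a step \eqref{StepEq}. Since
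\[
\bigl(W_\sigma\cap(W_\tau+\ell_e)\bigr)^\perp=W_\sigma^\perp+(W_\tau+\ell_e)^\perp,
\]
it is enough to treat $a\in(W_\tau+\ell_e)^\perp.$ We have $a\cdot F_\mu=0$ on $\tau\cap U_e.$ This is the induction hypothesis if $\tau$ is bounded, and $F_\mu=0$ on $\sigma_\infty.$

Choose a disk $D\subset U_e,$ centered on $e,$ in which $a$ has no poles. Both faces are free, so $D\cap X\subset e.$ Since $a\in\ell_e^\perp,$ we have $a(z)\cdot\vv(\bar z)=0$ on $D\cap X.$ By \eqref{DbarEq},
\[
\bar\partial(a\cdot F_\mu)=-\pi\bigl(a\cdot\vv(\bar z)\bigr)\mu=0\quad\text{in }D.
\]
By Weyl's lemma, $a\cdot F_\mu$ agrees almost everywhere in $D$ with an analytic function. This function vanishes on $D\cap\tau,$ hence on $D.$ Therefore the meromorphic function $a\cdot F_\mu$ on $\sigma$ vanishes on $D\cap\sigma,$ and so on all of $\sigma.$
\end{proof}

\section{\textbf{Construction of Annihilating Measures}}

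We keep the notation of Section 3. In this section we prove the converse of Lemma \ref{UpperLemma}.

\begin{theorem}\label{LowerThm}
Let $W$ be an admissible family of order $n$ and let $\sigma$ be a bounded free face. Then $\dim E_n(X,\lambda)\ge\dim W_\sigma$ for all $\lambda\in\sigma.$
\end{theorem}

\begin{proof} (Theorem \ref{MTheorem}):
Fix bases of $W_\sigma$ and $W_\sigma^\perp.$ For $\lambda$ outside a discrete subset of $\sigma,$ each of the two bases has finite and linearly independent values at $\lambda.$ For such $\lambda,$ the values of the first basis span the annihilator in $\C^n$ of the values of the second. By Lemma \ref{UpperLemma}, this span contains $E_n(X,\lambda).$ By Theorem \ref{LowerThm}, it equals $E_n(X,\lambda).$ Proposition \ref{EProp} (b) gives the dimension at the remaining points.
\end{proof}

The proof of Theorem \ref{LowerThm} rests on a matrix Riemann--Hilbert problem on $\Gamma.$ Its jump matrices may have zeros, poles, and branch points at the vertices, and their product around a vertex is arbitrary. The next lemma deals with this.

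For an integer $s\ge1,$ let $\mathcal K_s$ be the field of functions $\phi(e^{w/s}),$ where $\phi$ is meromorphic near $0.$ We identify two functions if they agree on some left half-plane. By Puiseux's theorem, the field $\mathcal K=\bigcup_s\mathcal K_s$ is algebraically closed. Call a function {\em moderate} if it is analytic on a left half-plane and, on each horizontal strip of finite width, it is $O(e^{C|\Re w|})$ as $\Re w\to-\infty,$ with $C$ depending on the strip. The moderate functions form a ring that contains $\mathcal K.$ Both are invariant under $w\mapsto w+2\pi i.$

\begin{lemma}\label{LocalLemma}
For every $A\in GL_n(\mathcal K)$ there is an $n\times n$ matrix $Y$ of moderate functions such that $\det Y\not\equiv0$ and
\[
Y(w)=A(w)Y(w+2\pi i).
\]
\end{lemma}

\begin{proof}
Set $(TY)(w)=A(w)Y(w+2\pi i).$ We first find a matrix that is fixed by a power of $T.$ Choose $s_0$ so that $A$ has entries in $\mathcal K_{s_0}.$ Then
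\[
(T^{s_0}Y)(w)=A_0(w)Y(w+2\pi is_0)
\]
for some $A_0\in GL_n(\mathcal K_{s_0}).$ Write $A_0=GJG^{-1}$ with $J$ in Jordan form over $\mathcal K.$ Choose $s=ks_0$ so that $G$ and $J$ have entries in $\mathcal K_s,$ and set $t=e^{w/s}$ and $\omega=2\pi is.$ Since $A_0$ has period $2\pi is_0,$
\[
(T^sY)(w)=G(w)J(w)^kG(w)^{-1}Y(w+\omega).
\]

Each diagonal block of $J^k$ has the form $t^me^{g(t)}(I+N),$ where $m$ is an integer, $g$ is analytic near $0,$ and $N$ is a nilpotent matrix over $\mathcal K_s.$ The matrix $\Theta=g(t)I+\log(I+N)$ has entries in $\mathcal K_s,$ because the series for the logarithm terminates. The block equals $e^{mw/s}e^\Theta.$ Define
\[
\Psi(w)=\exp\left(-\frac{m\,w(w-\omega)}{2s\omega}\right)\exp\left(-\frac w\omega\,\Theta(w)\right).
\]
Since $\Theta$ has period $\omega,$ we get $e^{mw/s}e^{\Theta(w)}\Psi(w+\omega)=\Psi(w).$ For $w=x+iy,$
\[
\Re\frac{w(w-\omega)}\omega=\frac{xy}{\pi s}-x,
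\]
so the first factor of $\Psi$ is moderate. The second factor is $e^{-wg(t)/\omega}$ times a polynomial in $w$ and $N,$ and it is moderate too. Let $Y_0$ be $G$ times the block diagonal matrix formed by the matrices $\Psi.$ Then $Y_0$ is moderate, $\det Y_0\not\equiv0,$ and $T^sY_0=Y_0.$

Now we average, as in the usual proof of Hilbert's Theorem 90. For $0\le l<s,$ set
\[
Y^{(l)}=\sum_{j=0}^{s-1}T^j(t^lY_0)=t^l\sum_{j=0}^{s-1}e^{2\pi ijl/s}\,T^jY_0.
\]
These matrices are moderate and fixed by $T,$ and $\sum_lt^{-l}Y^{(l)}=sY_0.$ At a point where $Y_0$ is invertible, their columns therefore span $\C^n.$ Let $Y$ consist of $n$ of these columns that are independent at that point.
\end{proof}

Orient each edge. We use the superscripts $+$ and $-$ for boundary values from its left and right sides. The passage from local to global solutions below is H. R\"ohrl's method \cite{r57}. It uses the theorem that every holomorphic vector bundle on a noncompact Riemann surface is trivial \cite[Theorem 30.4]{forster}.

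\begin{lemma}\label{RHLemma}
For each edge $e,$ let $M_e$ be an $n\times n$ matrix of algebraic functions that is analytic and invertible on a neighborhood of $e.$ Then there is an analytic $n\times n$ matrix function $H$ on $\C\setminus\Gamma$ with the following properties.
\newline
(1) $H$ continues analytically across each edge $e$ from either side, and $H^+=M_eH^-$ on $e.$
\newline
(2) $H$ is bounded on bounded sets.
\newline
(3) $\det H$ does not vanish identically on any nonempty open set.
\end{lemma}

\begin{proof}
We first solve the problem in a small disk about a vertex $b.$ Use the coordinate $w,$ where $z=b+e^w.$ By (ii), the edges that end at $b$ lift to disjoint curves in a left half-plane. Each is a graph over the $\Re w$ axis and has bounded imaginary part. List consecutive lifts from bottom to top as $\beta_0,\beta_1,\dots,\beta_k=\beta_0+2\pi i,$ and let $\Sigma_j$ be the region between $\beta_j$ and $\beta_{j+1}.$ The regions $\Sigma_0,\dots,\Sigma_{k-1}$ correspond to the sectors at $b.$

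Condition (1) says that the value above $\beta_j$ is $M_j$ times the value below, where $M_j(w)=M_e(b+e^w)^{\pm1}$ for the corresponding edge $e.$ By the Puiseux expansion of an algebraic function, $M_j$ continues to an element of $GL_n(\mathcal K).$ Let $Y$ be given by Lemma \ref{LocalLemma} for
\[
A(w)=(M_k\cdots M_1)(w+2\pi i).
\]
Take the matrix $Y$ on $\Sigma_0$ and $M_j\cdots M_1Y$ on $\Sigma_j$ for $1\le j<k.$ The jump conditions on $\beta_1,\dots,\beta_{k-1}$ hold by definition. The condition on $\beta_k$ is
\[
Y(w-2\pi i)=(M_k\cdots M_1)(w)Y(w),
\]
which holds by the choice of $Y.$ The regions $\Sigma_j$ lie in one horizontal strip, so the resulting function of $z$ is $O(|z-b|^{-m})$ for some integer $m.$ Multiplying by $(z-b)^m,$ we get a matrix $H_b$ that satisfies (1)--(3) in a disk about $b.$ We take these disks disjoint.

In a closed annulus about $b,$ the determinants of the finitely many pieces of $H_b$ have finitely many zeros. So there are radii $r_b<r_b'$ such that $H_b$ and its boundary values are invertible for $r_b<|z-b|<r_b'.$

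On the complement of the vertices, let $\mathcal E$ be the sheaf of column vectors that are analytic off $\Gamma$ and satisfy (1). It is a locally free sheaf of rank $n$ over the analytic functions. Indeed, near a point of $e,$ a frame is given by $I$ on the right side and $M_e$ on the left side. The columns of $H_b$ form a frame of $\mathcal E$ on the annulus $r_b<|z-b|<r_b'.$ Use this frame to glue the restriction of $\mathcal E$ to $\C\setminus\bigcup_b\{|z-b|\le r_b\}$ to the trivial bundle on $\{|z-b|<r_b'\},$ for each $b.$ We obtain a holomorphic vector bundle on $\C,$ and it has a global frame.

This frame is a matrix $H$ that satisfies (1). Outside the disks $\{|z-b|\le r_b\}$ it is invertible and locally bounded. On $\{|z-b|<r_b'\}$ it equals $H_b$ times an invertible analytic matrix. Hence (2) and (3) hold.
\end{proof}

\begin{proof} (Theorem \ref{LowerThm}):
For each bounded free face $\sigma,$ choose an $n\times n$ matrix $\Pi_\sigma$ over $L(\sigma)$ whose column space is $W_\sigma.$ After multiplying by a nonzero polynomial, we may assume that its entries satisfy monic equations with coefficients in $\C[z].$ Then $\Pi_\sigma$ and its continuations to the sets $U_e$ are analytic and bounded on bounded sets. Set $\Pi_\sigma=0$ for the filled faces and for $\sigma_\infty.$

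Let $e$ be an active edge with left side $\sigma$ and right side $\tau.$ By \eqref{AdmEq}, the two linear maps $L(U_e)^n\to L(U_e)^n/\ell_e$ induced by $\Pi_\sigma$ and $\Pi_\tau$ have the same range. They therefore differ by an automorphism of $L(U_e)^n.$ That is, there exists $M_e\in GL_n(L(U_e))$ such that
\begin{equation}\label{MeEq}
\text{the columns of }\Pi_\sigma M_e-\Pi_\tau\text{ belong to }\ell_e.
\end{equation}
For the other edges set $M_e=I.$ The matrices $M_e^{\pm1}$ have finitely many poles on $e,$ and we add these points to the vertices. Let $H$ be as in Lemma \ref{RHLemma}.

Call an edge {\em mixed} if it lies between a free face $\sigma$ and a filled face $\tau.$ For each mixed edge $e,$ choose a semialgebraic open arc $e'\subset\tau$ with the same initial and terminal points as $e.$ The image of two segments through the barycenter of the triangle will do. By (iii), there is an integer $m$ such that the polynomial $\rho(z)=\prod_b(z-b)^m,$ the product being over all vertices, satisfies
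\begin{equation}\label{LojEq}
|\rho(z)|\le C\operatorname{dist}(z,\partial\tau)^{n-1},\qquad z\in e',
\end{equation}
for every mixed edge. Fix $\xi\in\C^n$ and define
\[
F=\rho\,\Pi_\sigma H\xi\quad\text{on each face }\sigma.
\]
The function $F$ is bounded, and it is analytic on each face.

Let $r$ be a vector of rational functions with no poles on $X\cup\Gamma,$ and let $f=\vv(\bar z)\cdot r.$ Let $\Lambda(r)$ be the sum of the residues of $F\cdot r$ in the bounded free faces. Each such face has a rectifiable boundary, and $F$ extends continuously to it except at the vertices. The residue theorem gives
\begin{equation}\label{ResEq}
2\pi i\,\Lambda(r)=\sum_e\int_e(F^+-F^-)\cdot r\,dz.
\end{equation}
We claim that
\begin{equation}\label{BoundEq}
|\Lambda(r)|\le C\|f\|_X
\end{equation}
with $C$ independent of $r.$ An edge between two filled faces contributes nothing to \eqref{ResEq}. On an active edge,
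\[
F^+-F^-=\rho\,(\Pi_\sigma M_e-\Pi_\tau)H^-\xi.
\]
By \eqref{MeEq}, this is zero if $e\cap X=\emptyset.$ If $e\subset X,$ it equals $h_e\vv(\bar z),$ where $h_e$ is the first coordinate of $F^+-F^-$ and is therefore bounded. The contribution of $e$ is then $\int_eh_ef\,dz,$ whose modulus is at most $C\|f\|_X.$

Finally, let $e$ be a mixed edge with free side $\sigma$ and filled side $\tau.$ Since $M_e=I,$ the matrix $H$ is analytic across $e.$ So $F|_\sigma$ continues to a bounded analytic function $\widetilde F=\rho\,\Pi_\sigma H\xi$ on $U_e,$ and $|\widetilde F|\le C|\rho|.$ The vector $r$ is analytic near $\overline\tau\subset X.$ By Cauchy's theorem, the contribution of $e$ is
\begin{equation}\label{MixedEq}
\pm\int_{e'}\widetilde F\cdot r\,dz.
\end{equation}
For $z\in\tau,$ let $\delta=\operatorname{dist}(z,\partial\tau).$ The interior estimates for the elliptic equation $\bar\partial^nf=0,$ rescaled to the disk of radius $\delta$ about $z,$ give $|\bar\partial^jf(z)|\le C\delta^{-j}\|f\|_X.$ Also
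\[
r_k(z)=\frac1{k!}\sum_{j=k}^{n-1}\frac{(-\bar z)^{j-k}}{(j-k)!}\,\bar\partial^jf(z).
\]
Hence $|r(z)|\le C\delta^{1-n}\|f\|_X.$ By \eqref{LojEq}, the integrand in \eqref{MixedEq} is bounded by $C\|f\|_X.$ This proves \eqref{BoundEq}.

By \eqref{BoundEq} and the Hahn--Banach theorem, there is a measure $\mu$ on $X$ such that $\Lambda(r)=\int\vv(\bar z)\cdot r\,d\mu$ for all $r$ as above. If $r$ is a vector of polynomials, there are no residues. Thus $\mu\perp P_n(X).$ Taking $r=a/(z-\lambda),$ with $a\in\C^n$ and $\lambda$ in a bounded free face $\sigma,$ we get $F_\mu(\lambda)=F(\lambda).$ Since $\xi$ was arbitrary and $\rho(\lambda)\ne0,$
\[
\Pi_\sigma(\lambda)H(\lambda)\C^n\subset E_n(X,\lambda).
\]
Outside a discrete subset of $\sigma,$ the matrix $H(\lambda)$ is invertible and $\Pi_\sigma(\lambda)$ has rank $\dim W_\sigma.$ The theorem now follows from Proposition \ref{EProp} (b).
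\end{proof}

The construction also settles approximation in the mean on curves.

\begin{corollary}\label{MeanCor}
Let $X$ be a finite union of compact semialgebraic arcs and let $1\le t<\infty.$ Then $P_n(X)$ is dense in $L^t(X,|dz|)$ if and only if $P_n(X)=C(X).$
\end{corollary}

\begin{proof}
Sufficiency is clear. If $P_n(X)\ne C(X),$ Corollary \ref{MCor} gives a nonzero admissible family, and we can choose $\xi$ above so that $F\not\equiv0.$ There are no mixed edges. So the nonzero functional $\Lambda$ is represented by the measure $\frac1{2\pi i}\sum_{e\subset X}h_e\,dz|_e,$ which has a bounded density and annihilates $P_n(X).$
\end{proof}

\section{\textbf{Geometric Criteria for Large Orders and for Order Two}}

For $n\ge d,$ the criterion can be read off from the Riemann surface of the polynomial $Q$ in \eqref{QEq}. Let $O$ be the union of the free faces and the active edges. Equivalently, $O$ is the complement of $\overline{\inte(X)}$ with the vertices removed. Set
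\[
\mathcal R=\{(z,w):~z\in O,~Q(z,w)=0\}\setminus\{(z,\bar z):~z\in X\}.
\]
We call a component of $\mathcal R$ {\em trapped} if the coordinate $z$ is bounded on it.

\begin{theorem}\label{StableThm}
Let $X$ be a compact semialgebraic set.

(1) If $\mathcal R$ has a trapped component, then $\ord(X)=\infty.$

(2) If $\mathcal R$ has no trapped component, then $\ord(X)\le d.$
\end{theorem}

In the next two corollaries, $X$ is a finite union of closed segments and circular arcs, and $C_1,\dots,C_d$ are the distinct lines and circles that contain them. On $C_j$ we have $\bar z=S_j(z)$ for a rational function $S_j.$ We take $Q$ to be the product of the equations of the $C_j.$ Then the roots are $S_1,\dots,S_d,$ and all the fields $L(\sigma)$ equal $\C(z).$

\begin{corollary}\label{CircleCor}
If $X$ contains a whole circle, then $\ord(X)=\infty.$ Otherwise $\ord(X)\le d,$ and this bound is attained for every $d.$
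\end{corollary}

\begin{proof}
Up to finitely many points, $\mathcal R$ is the disjoint union of the sets $\C\setminus(X\cap C_j).$ Such a set has a bounded component only if $C_j$ is a circle contained in $X.$ Apply Theorem \ref{StableThm}. A segment and the sets in Theorem \ref{ExampleThm} attain the bound.
\end{proof}

Let $\mathcal D$ be a collection of components of $\C\setminus X.$ Call a component $\Omega$ {\em $j$-accessible from $\mathcal D$} if there are components $\Omega_0,\dots,\Omega_k=\Omega,$ with $k\ge0$ and $\Omega_0\in\mathcal D,$ such that any two consecutive ones lie on the two sides of an arc of $X\cap C_j.$

\begin{corollary}\label{GameCor}
Start with $\mathcal D$ consisting of the unbounded component of $\C\setminus X.$ Repeatedly add to $\mathcal D$ any component that is $j$-accessible from $\mathcal D$ for two different values of $j.$ Then $P_2(X)=C(X)$ if and only if every component is eventually added.
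\end{corollary}

\begin{proof}
Two faces in the same component $\Omega$ of $\C\setminus X$ are joined by a chain of edges disjoint from $X.$ So an admissible family of order $2$ assigns a single subspace $W_\Omega\subset\C(z)^2$ to each $\Omega.$ Let $l_j$ be the span of $(1,S_j).$ These lines are distinct.

Suppose that $W$ is admissible and vanishes on $\mathcal D.$ If $\Omega$ is $j$-accessible, then $W_\Omega\subset l_j$ by \eqref{AdmEq}. Hence $W$ vanishes on every component that is added. If all components are added, then $W=0.$

Suppose instead that the process stops at a collection $\mathcal D$ that omits some component. Set $W_\Omega=0$ for $\Omega\in\mathcal D.$ For $\Omega\notin\mathcal D,$ set $W_\Omega=l_j$ if $\Omega$ is $j$-accessible for some $j,$ which is then unique, and $W_\Omega=\C(z)^2$ otherwise. For every $\Omega$ and $j,$ the sum $W_\Omega+l_j$ equals $l_j$ if $\Omega$ is $j$-accessible and equals $\C(z)^2$ if it is not. The two sides of an edge in $X\cap C_j$ are either both $j$-accessible or both not. So $W$ is a nonzero admissible family. Corollary \ref{MCor} completes the proof.
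\end{proof}

For instance, let $X$ consist of two nested triangles and three disjoint segments that join corresponding vertices through the region between them, with the nine segments on distinct lines. No bounded component can be added, so $P_2(X)\ne C(X).$ If one of the three joining segments is erased, all components are added and $P_2(X)=C(X).$

\begin{proof} (Theorem \ref{StableThm}):
For a bounded free face $\sigma$ and a root $S$ on $\sigma,$ call the graph of $S$ the {\em sheet} $(\sigma,S).$ The surface $\mathcal R$ consists of the sheets, of a covering of $\sigma_\infty,$ and of arcs over the active edges. A root $S$ continues across an active edge $e$ within $\mathcal R,$ except when $e\subset X$ and $S=S_e.$ Every component of the covering of $\sigma_\infty$ projects onto $\sigma_\infty.$ Thus a sheet lies outside the trapped components exactly when finitely many such continuations lead from it to the part of $\mathcal R$ over $\sigma_\infty.$

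(1): Fix any $n\ge1.$ Let $W_\sigma$ be the span of the vectors $\vv(S)$ for which $(\sigma,S)$ lies in a trapped component. On the two sides of an active edge $e,$ the lists of these roots can differ only in $S_e,$ and only if $e\subset X.$ Here the list for $\sigma_\infty$ is empty. Hence $W$ is admissible. It is nonzero, so $P_n(X)\ne A_n(X)$ by Corollary \ref{MCor}.

(2): Let $W$ be an admissible family of order $n=d.$ For a sheet $(\sigma,S),$ let $V_{\sigma,S}$ be the span of the vectors $\vv(S')$ with $S'$ a root different from $S.$ If $S$ continues across $e$ within $\mathcal R,$ then $\ell_e\subset V_{\sigma,S}.$ We have $W_{\sigma_\infty}=0$ and $W_\sigma\subset W_\tau+\ell_e.$ Induction along a chain of continuations that starts over $\sigma_\infty$ therefore gives
\[
W_\sigma\subset V_{\sigma,S}
\]
for every sheet. The $d$ vectors $\vv(S)$ are linearly independent, by Vandermonde's determinant. So $\bigcap_SV_{\sigma,S}=0$ and $W=0.$ By Corollary \ref{MCor}, $P_d(X)=A_d(X).$
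\end{proof}

We close by showing that smoothness cannot replace the semialgebraic hypothesis.

\begin{example}\label{SmoothEx}
Write $z=x+iy.$ Let $X$ be the union of the segment $[-1,1],$ the upper unit semicircle, and the graph $\gamma$ of
\[
y=\exp\left(-\exp\frac1{1-x^2}\right),\qquad-1<x<1.
\]
The arc $\gamma$ is real analytic, and its closure is a $C^\infty$ arc. Let $\Omega_1$ and $\Omega_2$ be the bounded components of $\C\setminus X$ below and above $\gamma.$ For $n=2,$ the spans of $(1,z)$ on $\Omega_1$ and of $(1,1/z)$ on $\Omega_2$ satisfy \eqref{IntroEq} along all three arcs, because $\bar z$ differs from both $z$ and $1/z$ on $\gamma.$ Nevertheless $P_2(X)=C(X).$

To see this, let $\mu\perp P_2(X)$ and let $\nu$ be harmonic measure for a point of $\Omega_2.$ The measure $y\mu$ is carried by $\partial\Omega_2$ and annihilates the analytic polynomials. By the theorems of Mergelyan and of F. and M. Riesz, $y\mu=h\nu,$ where either $h=0$ or $\log|h|\in L^1(\nu).$ Since $\mu$ is finite, $|h|/y\in L^1(\nu).$ If $h\ne0,$ then
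\[
0\le\log\frac1y\le\frac{|h|}y-\log|h|\in L^1(\nu).
\]
But $\Omega_2$ is a Lipschitz domain, so there are $c,m>0$ with $\nu(\gamma\cap\{|z-1|<\epsilon\})\ge c\epsilon^m$ for small $\epsilon.$ On this set $\log(1/y)\ge e^{1/(2\epsilon)},$ a contradiction. Hence $y\mu=0.$ So $\mu$ is carried by $[-1,1],$ and $\mu=0$ by the Weierstrass theorem.
\end{example}

\end{document}
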